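\documentclass[11pt]{article}
\usepackage{amsmath,amsfonts,latexsym}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{proposition}{Proposition}
\def\R{{\mathbb R}}
\def\C{{\mathbb C}}
\def\codim{\mathrm{codim}\,}
\def\ad{\mathrm{ad}\,}
\def\X{\widetilde{X}}

\begin{document}

\begin{center}
{\Large Direct images and Massey products in symplectic blow-ups}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\vskip7mm

\begin{center}
{\bf \S 1. Introduction}
\end{center}

In this paper we give short proofs of the theorems of Babenko and Taimanov
\cite{BT} on the behaviour of Massey products under symplectic blow-up.
Symplectic manifolds are closed and connected, and cohomology has real
coefficients.

K\"ahler manifolds are formal \cite{DGMS}, so their Massey products of length
at least three are trivial. This fails for simply connected symplectic
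manifolds: the first examples \cite{BT1} were blow-ups of projective spaces in
the sense of Gromov and McDuff \cite{Gr,McD}. In \cite{BT} these examples grew
into a general method, which yields products of arbitrarily large length.

Let $\X$ be the blow-up of a symplectic manifold $X$ along a symplectic
submanifold $Y$. The method rests on the following results of \cite{BT}. The
first concerns survival of products of $X$, and the other two concern
inheritance of products of $Y$. The definitions are recalled in \S 2.

\smallskip

{\bf Theorem A} {\it If $u\in H^k(X)$ is an irreducible generalized Massey
product and $\codim Y>k$, then the pull-back of $u$ to $\X$ is an irreducible
generalized Massey product.}

\smallskip

In \cite{BT} the manifold $X$ is simply connected. We do not need this.

\smallskip

{\bf Theorem B} {\it If $Y$ carries a nontrivial $n$-tuple product of matrices
over $H^1(Y)$ and $\codim Y\geq 2(n+1)$, then $\X$ carries a nontrivial
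$n$-tuple product of matrices over $H^3(\X)$.}

\smallskip

{\bf Theorem C} {\it If $Y$ carries a nontrivial triple matrix product and
$\codim Y\geq 8$, then so does $\X$.}

\smallskip

The original proof of Theorem A compares the cohomology rings of $X$, $\X$
and an auxiliary space. Milivojevi\'c and Stelzig
\cite[Theorem 5.1, Remark 5.2]{MS} treat survival by building a partial
relative model of the blow-up. The original proofs of Theorems B and C use
the minimal model of $Y$, the model of a projective bundle over $Y$, and the
invariance of matrix products under quasiisomorphisms. For ordinary products,
Rudyak and Tralle \cite{RT} derived Theorem C from the Leray--Hirsch theorem,
and Cavalcanti \cite{C} derived it from the ring $H^*(\X)$.

Our proofs of these three theorems use no models, no invariance theorem and
no computation of $H^*(\X)$. For Theorem A we restrict to $X\setminus Y$. For
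Theorems B and C we regard the triviality of a product as the existence of a
flat formal connection, and we push this connection forward from the
exceptional divisor to $Y$. In Theorem B the direct image is the cohomology of
the fibres. In Theorem C it is the integral over the fibres.

Several ideas are borrowed. The language of connections and the choice of the
product in $\X$ are those of \cite{BT}, and restriction to the exceptional
divisor is used in \cite{RT}. The link between products of one-dimensional
classes and unipotent representations is due to Dwyer \cite{D}. The flat
bundle in the proof of Theorem B is an instance of the Gauss--Manin
construction (cf.\ \cite{BL}). Triple products were pushed forward along maps
of nonzero degree by Taylor \cite{Ta}. The cochain version of that argument,
and the term which obstructs it for quadruple products, appear in
\cite[\S 4]{MSZ}.

There is a fourth statement in \cite{BT}, Theorem D. It asserts that if $Y$
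has a strictly irreducible product $\langle S_1,S_2,S_3,S_4\rangle$ whose
entries have maximal degree $q$, and $\codim Y>2q$, then $\X$ has a nontrivial
quadruple matrix product. {\it As stated this is false}: in \S 3.5 we give an
example with $q=2$ and $\codim Y=6$ for which $\X$ is formal. Integration over
the fibres proves the following corrected version.

\smallskip

{\bf Theorem D$'$} {\it The assertion of Theorem D holds if, in addition,
$\codim Y\geq 10$ and no entry of $S_1S_2$ or $S_3S_4$ has degree $3$ or $5$.}

\smallskip

The argument of \cite{BT} tacitly uses both additional hypotheses (see the
remark in \S 3.4). We do not decide whether codimension $8$ suffices, or
whether the condition on degrees can be dropped.

\begin{center}
{\bf \S 2. Massey products and flat connections}
\end{center}

{\bf 2.1. Generalized products.}

For a form $\beta$ of degree $k$ put $\bar\beta=(-1)^k\beta$, and for a
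strictly upper triangular matrix $A$ of forms put
$$
\mu(A)=dA-\bar A A .
$$
Suppose that $\mu(A)_{ij}$ is nonzero only when the $i$th column and the $j$th
row of $A$ vanish. Then $\mu(A)$ is closed, and the classes of its entries are
called {\it generalized Massey products}. The condition on $A$ is plainly
preserved by pull-backs. A class is {\it irreducible} if it does not lie in
$H^+\cdot H^+$, where $H^+$ is the cohomology of positive degree.

\smallskip

{\bf 2.2. Matrix products.}

Let $S_1,\dots,S_n$ be matrices of cohomology classes. Every entry, zero or
not, is assigned a positive degree. We require the products $S_iS_{i+1}$ to
make sense, with all summands of any one entry having the same degree. This
assigns degrees to the entries of all products $S_{i+1}\cdots S_j$.

A {\it defining system} is a strictly upper triangular block matrix of forms
$A=(A_{ij})$, $0\leq i<j\leq n$, such that

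1) the {\it first diagonal} $A_{01},\dots,A_{n-1,n}$ consists of closed
representatives of $S_1,\dots,S_n$;

2) the degrees in $A_{ij}$ are those in $S_{i+1}\cdots S_j$ less $j-i-1$;

3) $\mu(A)$ vanishes outside the corner block $(0,n)$.

Its {\it value} is the class $-[\mu(A)_{0n}]$, and
$\langle S_1,\dots,S_n\rangle$ is the set of all values. The product is
{\it defined} if this set is nonempty. A defined product is {\it trivial} if
it contains $0$, {\it nontrivial} if it does not, and {\it strictly
irreducible} if every value has an irreducible entry. It is {\it ordinary} if
all $S_i$ have size $1\times 1$. We call $A$ {\it flat} if $\mu(A)=0$.

The following fact is classical \cite{May}; the formula in its proof is taken
from \cite{BT}.

\begin{lemma}
\label{flat}
A trivial product has a flat defining system with any prescribed closed
representatives on the first diagonal.
\end{lemma}

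{\sl Proof.} A system with value $0$ becomes flat after a change of $A_{0n}$.
To add $db$ to $A_{i-1,i}$, regard $b$ as a matrix concentrated in that block
and put $A'=A+db+Ab-\bar bA$. The rest of the first diagonal is unchanged. In
$\mu(A')$ the terms quadratic in $b$ vanish by triangularity, and the others
add up to $\mu(A)+\mu(A)b-b\mu(A)=0$. \hfill$\Box$

\begin{center}
{\bf \S 3. Massey products in blow-ups}
\end{center}

{\bf 3.1. The exceptional divisor.}

Let $\codim Y=2m$. We recall the shape of the blow-up \cite{McD}. The
projection $\pi:\X\to X$ is a diffeomorphism over $X\setminus Y$. Over $Y$ it
is a bundle $p:E\to Y$ with fibre $\C P^{m-1}$, the projectivized normal
bundle of $Y$. The normal bundle of $E$ in $\X$ is the tautological line
bundle.

Let $\alpha$ be a Thom form of $E$, a closed $2$-form with compact support in
a tubular neighborhood $T$ of $E$. We choose its sign so that $a=[\alpha]$
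restricts to the positive integral generator on each fibre of $p$.

Forms on $Y$ will be regarded as forms on $E$ and on $T$ by means of the
projections $T\to E\to Y$. If $\beta$ is such a form and $l\geq 1$, then
$\alpha^l\beta$ extends by zero to $\X$. For closed $\beta$ we denote its
class by $a^l[\beta]$.

\smallskip

{\bf 3.2. Survival.}

{\sl Proof of Theorem A.} Put $W=X\setminus Y=\X\setminus E$. By the Thom
isomorphism, $H^j(X,W)=0$ for $j<2m$, and so for $j\leq k$. Hence the
restriction $H^j(X)\to H^j(W)$ is surjective for $j<k$ and injective for
$j=k$.

The class $\pi^*u$ is a generalized Massey product by \S 2.1. Suppose that
$\pi^*u=\sum\beta_i\gamma_i$, where all factors have positive degree, and
therefore degree less than $k$. Choose $b_i,c_i\in H^+(X)$ which agree with
$\beta_i,\gamma_i$ on $W$. Then $u-\sum b_ic_i$ vanishes on $W$, so it is
zero. This contradicts the irreducibility of $u$. \hfill$\Box$

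\smallskip

{\bf 3.3. Inheritance.}

Let $\langle S_1,\dots,S_n\rangle$ be a product on $Y$ with a defining system
$R$, and put $s_i=R_{i-1,i}$. Then $(\alpha^{j-i}R_{ij})$ is a defining system
for the product
\begin{equation}
\langle aS_1,\dots,aS_n\rangle
\label{lift}
\end{equation}
on $\X$. We claim that (\ref{lift}) is nontrivial under the hypotheses of
Theorems B and C. If it is trivial, then Lemma \ref{flat} and restriction to
$E$ give a defining system $A$ on $E$ with
\begin{equation}
dA=\bar AA,\qquad A_{i-1,i}=\alpha s_i .
\label{A}
\end{equation}
So both theorems follow from the next lemma.

\begin{lemma}
\label{push}
Let $m>n$, and let $A$ be a defining system on $E$ satisfying $(\ref{A})$.
If either $n=3$ or all entries of the $s_i$ are $1$-forms, then
$\langle S_1,\dots,S_n\rangle$ has a flat defining system $B$ on $Y$.
\end{lemma}

{\sl Proof for $n=3$.} Let $p_*$ be integration over the fibres. They are
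closed and of even dimension, so $p_*$ commutes with $d$, with the bar, and
with multiplication on either side by forms from $Y$. Also
$p_*\alpha^{m-1}=1$. Put
$$
B_{ij}=p_*\bigl(\alpha^{m-1-(j-i)}A_{ij}\bigr).
$$
Then $B_{i-1,i}=s_i$. For $0\leq i<r<j\leq 3$ at least one of $A_{ir}$,
$A_{rj}$ lies on the first diagonal, so it is $\alpha$ times a matrix of forms
from $Y$. Taking this matrix outside the integral we get
$$
p_*\bigl(\alpha^{m-1-(j-i)}\bar A_{ir}A_{rj}\bigr)=\bar B_{ir}B_{rj}.
$$
Summation over $r$ gives $dB=\bar BB$. This proves Theorem C. \hfill$\Box$

\smallskip

{\sl Proof for $1$-forms.} View $s_i$ as a $1$-form with values in
$\mathrm{Hom}(V_i,V_{i-1})$, where $V_0,\dots,V_n$ are spaces of column
vectors, and place $V_i$ in degree $2i$. The block $A_{ij}$ has degree
$2(j-i)+1$. Thus $\bar A=-A$, and (\ref{A}) says that $D=d+A$ is a
differential of degree one on forms with values in $V_0\oplus\dots\oplus V_n$.

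For an open ball $U\subset Y$ consider the subcomplexes
$$
C_i=\Omega^*(p^{-1}U)\otimes(V_0\oplus\dots\oplus V_i),\qquad C_{-1}=0,
$$
and put $L_i(U)=H^{2n}(C_i,D)$. On $C_i/C_{i-1}$ the differential is $d$, so
this quotient has cohomology $H^*(\C P^{m-1})\otimes V_i$, all in even degrees.
By induction no $C_i$ has odd cohomology, and we obtain exact sequences
$$
0\to L_{i-1}(U)\to L_i(U)\to a^{n-i}V_i\to 0 .
$$
Since $n<m$, we may identify $a^{n-i}V_i$ with $V_i$. By the five lemma,
restriction to a smaller ball induces isomorphisms of the spaces $L_i(U)$.
These spaces are therefore the local parallel sections of flat vector bundles
$$
L_0\subset L_1\subset\dots\subset L_n
$$
over $Y$, and $L_i/L_{i-1}$ is the trivial flat bundle with fibre $V_i$. Let
$\nabla$ denote the flat connection. We shall take for $B$ its matrix in a
suitable frame.

Let $i\geq 1$, and write $s_i=df$ over $U$. For $v\in V_i$ the element
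$$
\alpha^{n-i}v-\alpha^{n-i+1}fv
$$
is a cocycle of $C_i/C_{i-2}$, because $A_{i-1,i}=\alpha\,df$. Its class is a
parallel section $\sigma_f(v)$ of $L_i/L_{i-2}$ over $U$ which lifts $v$.
Adding a constant matrix $c$ to $f$ changes $\sigma_f(v)$ by
$-cv\in V_{i-1}$. Hence
$$
\tau(v)=\sigma_f(v)+fv
$$
does not depend on $f$. It is thus a smooth section of $L_i/L_{i-2}$ over all
of $Y$. It lifts $v$, and $\nabla\tau(v)=s_iv$.

Lift $\tau(v)$ to a smooth section of $L_i$ for each basis vector $v$ of each
$V_i$, $i\geq1$. Together with the basis of $L_0=V_0$ these sections form a
global frame of $L_n$. In this frame $\nabla=d+B$, where $B$ is a strictly
upper triangular block matrix of $1$-forms with $B_{i-1,i}=s_i$. The equation
$\nabla^2=0$ reads $dB=\bar BB$. This proves Theorem B. \hfill$\Box$

\smallskip

{\bf 3.4. Quadruple products.}

{\sl Proof of Theorem D$'$.} Now $n=4$, $m\geq 5$ and $m>q$. Suppose again
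that (\ref{lift}) is trivial, and take $A$ as in (\ref{A}). We construct a
value of $\langle S_1,S_2,S_3,S_4\rangle$ with no irreducible entry.

For closed forms $\gamma_j$ of degree $2j$ on $Y$ put
$$
\varphi(\beta)=
p_*\bigl((\alpha^{m-5}+\gamma_1\alpha^{m-6}+\dots+\gamma_{m-5})\beta\bigr).
$$
Then $\varphi(\alpha^4)=1$, and $\varphi(\alpha^{4+j})-\gamma_j$ depends only
on $\gamma_1,\dots,\gamma_{j-1}$. Choose the $\gamma_j$ successively so that
$\varphi(\alpha^l)=0$ for $4<l<m$.

Put $B_{ij}=\varphi(\alpha^{4-(j-i)}A_{ij})$. The computation made for $n=3$
applies to every product $\bar A_{ir}A_{rj}$ except $\bar A_{02}A_{24}$. So
$B$ is a defining system on $Y$, and its value is represented by
$$
\bar B_{02}B_{24}-\varphi(\bar A_{02}A_{24})=-\varphi(\bar ZZ'),
$$
where $Z=A_{02}-\alpha^2B_{02}$ and $Z'=A_{24}-\alpha^2B_{24}$ are closed. By
the Leray--Hirsch theorem, the entries of $[\bar Z]$ and $[Z']$ are sums of
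classes $a^lz$ and $a^{l'}z'$ with $z,z'\in H^*(Y)$. It remains to see that
each resulting term $zz'\varphi(a^{l+l'})$ lies in $H^+\cdot H^+$.

This is clear if $z$ and $z'$ have positive degree. If $\deg z=0$, then the
corresponding entry of $S_1S_2$ has degree $2l-3$. This is at least $2$ and is
not $3$ or $5$, so $l\geq 5$ and $\varphi(a^{l+l'})\in H^+$. The same applies
to $z'$. Only the case $\deg z=\deg z'=0$ is left. Then $l+l'\geq 10$ and the
term has degree $2(l+l')-8\leq q$. Hence $l+l'\leq q<m$ and
$\varphi(a^{l+l'})=0$. \hfill$\Box$

\smallskip

{\sl Remark.} The proof of Theorem D in \cite{BT} uses that the degree $q+8$
of (\ref{lift}) is less than $2m$, which does not follow from $m>q$ when
$q\leq 6$. It also treats the coefficients of $a^3$ and $a^4$ in $A_{02}$ and
$A_{24}$ as classes of positive degree, which is our condition on $S_1S_2$ and
$S_3S_4$.

\smallskip

{\bf 3.5. A formal blow-up with a nonformal centre.}

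This subsection only shows that Theorem D needs a correction. No other result
depends on it.

\begin{proposition}
There is a symplectic $4$-manifold $Y\subset\C P^5$ with a strictly
irreducible quadruple product in $H^2(Y)$ such that the blow-up $\X$ is
formal.
\end{proposition}

Every defined quadruple matrix product on this $\X$ is trivial. Indeed, matrix
products are invariant under quasiisomorphisms \cite[Theorem 1.5]{May}, and in
an algebra with zero differential the first diagonal of such a defining
system is by itself flat.

\smallskip

{\sl Proof.} Every finitely presented group is the fundamental group of a
symplectic $4$-manifold \cite{G}. Take $(Y,\omega)$ with
$$
\pi_1(Y)=\langle\, g_1,g_2\mid [g_1,[g_1,[g_1,g_2]]]\,\rangle .
$$
After perturbing and rescaling, $\omega$ is integral. A symplectic
$2k$-manifold with an integral form embeds symplectically in $\C P^{2k+1}$
\cite{Gr,Ti}, so $Y\subset\C P^5$. Let $u_1,u_2$ be closed $1$-forms whose
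classes form the basis of $H^1(Y)$ dual to $g_1,g_2$.

{\it Products in $Y$.} Let $N_l$ be the group of unipotent upper triangular
matrices of order $l+1$, and let $N_l'$ be its quotient by the centre. Both
are contractible, so every homomorphism from $\pi_1(Y)$ to either of them is
the holonomy of a flat connection on the trivial bundle. Hence an ordinary
product of $l$ one-dimensional classes is trivial (respectively, defined) if
and only if these classes form the first diagonal of a homomorphism to $N_l$
(respectively, $N_l'$); cf.\ \cite{D}.

The relator vanishes identically in $N_2$, $N_3$ and $N_4'$. Therefore
$H^1\cdot H^1=0$. All triple products of one-dimensional classes contain $0$,
and so equal $\{0\}$, since their indeterminacy lies in $H^1\cdot H^1$. The
product $\langle u_1,u_1,u_1,u_2\rangle$ is defined. It is nontrivial, because
on matrices in $N_4$ with first diagonals $(1,1,1,0)$ and $(0,0,0,1)$ the
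relator has corner entry $\pm1$. As $H^1\cdot H^1=0$, it is strictly
irreducible.

Write $u_iu_k=d\theta_{ik}$. By Poincar\'e duality we also have
$\omega u_i=dt_i$. The form $t_iu_j+t_ju_i$ is closed, and
$$
\int_Y(t_iu_j+t_ju_i)u_k=-\int_Y\omega\,(u_i\theta_{jk}+u_j\theta_{ik})=0,
$$
since $-(u_i\theta_{jk}+u_j\theta_{ik})$ represents
$\langle u_i,u_k,u_j\rangle$. By duality again, $t_iu_j+t_ju_i$ is exact.

{\it Formality of $\X$.} We use the following case of
\cite[Theorem 3.1]{FM}. Suppose that the generators of degree at most $4$ in
the minimal model of a closed oriented $10$-manifold span $C\oplus N$, with
$dC=0$ and $d$ injective on $N$. If every closed element of the ideal
generated by $N$ in $\Lambda(C\oplus N)$ has zero class in the manifold, then
the manifold is formal.

By \cite{McD}, $\X$ is simply connected and
$$
H^*(\X)=H^*(\C P^5)\oplus aH^*(Y)\oplus a^2H^*(Y).
$$
The hyperplane class $h$ restricts to $[\omega]$ on $T$, so we may represent
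it by a form equal to $\omega$ near the support of $\alpha$. The classes
$h,a$ form a basis of $H^2$, and $x_i=[\alpha u_i]$ form a basis of $H^3$. The
classes $h^2,ha,a^2,ax_1,ax_2$ are independent, while $hx_i=0$. So up to degree
$4$ the minimal model has closed generators $h,a,x_1,x_2$, some closed
generators of degree $4$, and two generators $y_1,y_2$ of degree $4$, which
span $N$. Here $dy_i=hx_i$, and $y_i$ is sent to $\alpha t_i$.

It suffices to consider closed elements of the ideal $(y_1,y_2)$ which have
degree at most $10$ and are homogeneous in $y_1,y_2$. If such an element is
quadratic in $y_1,y_2$, its coefficients have degree at most $2$ and contain
no $x_i$. Then it is zero, since $d=h\sum x_i\,\partial/\partial y_i$. A
linear element $y_1P_1+y_2P_2$ is closed only if $x_1P_1+x_2P_2=0$. In that
case it is a combination, with closed coefficients, of the elements
$y_ix_j+y_jx_i$. These are sent to the exact forms
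$\alpha^2(t_iu_j+t_ju_i)$. \hfill$\Box$

\smallskip

{\bf 3.6. Products of arbitrarily large weight.}

We finish by recovering the principal application in \cite{BT}. An $n$-tuple
product has {\it weight strictly $n$} if one of its values lies outside the
span of the entries of values of all shorter matrix products. In place of the
quotients of the Witt algebra used in \cite{BT} we take the standard filiform
algebra. Its symplectic form and the Lie-algebraic description of defining
systems are well known (see \cite{Mi1,Mi2}).

\begin{proposition}
\label{nil}
For every $n=2k$ there is a symplectic $n$-manifold with a nontrivial ordinary
$n$-tuple product of one-dimensional classes whose weight is strictly $n$.
\end{proposition}

{\sl Proof.} Consider the Lie algebra with basis $e_1,\dots,e_n$ whose only
nonzero brackets are $[e_1,e_j]=e_{j+1}$, $1<j<n$. In the dual basis
$d\omega_1=0$ and $d\omega_{j+1}=-\omega_1\omega_j$. The algebra is nilpotent
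and rational, so its simply connected group has a compact quotient $Y$ by a
lattice \cite{Mal}. The form
$$
\omega_1\omega_n+\sum_{j=2}^k(-1)^j\omega_j\omega_{n+1-j}
$$
is nondegenerate, and its differential telescopes to zero. The inclusion of
invariant forms into all forms on $Y$ is a quasiisomorphism \cite{N}, so by
\cite[Theorem 1.5]{May} we need only consider invariant defining systems.

Since $[e_1,e_n]=0$, evaluation on $(e_1,e_n)$ is a linear functional
$\lambda$ on $H^2(Y)$. Let $A$ be the degree one part of an invariant defining
system; it determines the two-dimensional entries of the value. The matrix
$$
\mu(A)(\xi,\eta)=[A(\xi),A(\eta)]-A([\xi,\eta])
$$
is concentrated in the corner, so it commutes with $A(e_1)$. Applying this to
the pairs $(e_1,e_j)$ in turn we get
$$
\mu(A)(e_1,e_n)=(\ad A(e_1))^{n-1}A(e_2).
$$
For products of length less than $n$ the right side is zero by triangularity.
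For $\langle\omega_1,\dots,\omega_1,\omega_2\rangle$, of length $n$, it depends
only on the first diagonal and has corner entry $1$. Thus $\lambda$ vanishes
on all shorter products and equals $-1$ on every value of this one. Finally,
this product is defined: take $A_{i-1,i}=\omega_1$ and
$A_{in}=\omega_{n+1-i}$ for $0<i<n$, with all other entries zero.
\hfill$\Box$

\begin{corollary}
For each $k\geq 1$, some simply connected symplectic manifold of dimension
$6k+2$ carries a nontrivial ordinary $2k$-tuple product in degree $4k+2$.
\end{corollary}

{\sl Proof.} As in \S 3.5, embed the manifold of Proposition \ref{nil} in
$\C P^{2k+1}\subset\C P^{3k+1}$. Its codimension in $\C P^{3k+1}$ is
$2(2k+1)$, so the product (\ref{lift}) is nontrivial by the proof of
Theorem B. The blow-up is simply connected by \cite{McD}. \hfill$\Box$

\end{document}
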